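\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\bF}{\beta_{\mathfrak F}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title[A Gowers--Hales--Jewett theorem for arbitrary actions]{Actions of monoids on semigroups, and\\ a Gowers--Hales--Jewett Ramsey theorem for arbitrary actions}
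\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an infinitary Gowers--Hales--Jewett theorem for an arbitrary action of an arbitrary monoid on a filtered semigroup, in which colors are controlled by the tree of injective words. It contains Lupini's theorem for Ramsey actions of finite trees. For finite monoids the tree is optimal: an ordered set controls all colorings of words if and only if it maps into this tree. We deduce an algebraic characterization of the finite $\YY$-controllable monoids, which closes the gap between the conditions of Solecki and Agostini--Colla, and we show that recognizing these monoids is NP-complete. We also show that partition regularity becomes undecidable if order relations are replaced by arbitrary identities.
\end{abstract}

\maketitle

\section{Introduction}

Hindman's theorem on finite unions \cite{Hi} has two classical extensions in which the terms of a sum may be moved by endomorphisms. In the infinitary \emph{Hales--Jewett theorems} \cite{BBH,Ca} the endomorphisms are substitutions, and in the \emph{Gowers Ramsey theorem} \cite{Go} they are tetris operations. Following work of Farah--Hindman--McLeod \cite{FHM}, Lupini \cite[Theorem 5.10]{Lu} unified these results in a theorem about actions of finite rooted trees on filtered semigroups. That theorem has three restrictions. The endomorphisms must move the tree by regressive homomorphisms. The action must be \emph{Ramsey}, which is itself a pigeonhole principle. Finally, only the sums whose terms lie on one branch are controlled. Barrett's framework of layered semigroups \cite{Ba} has a similar hypothesis, namely the existence of a coherent sequence.

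Solecki \cite{So} proved a theorem in which the hypothesis concerns only the acting monoid $M$. He built a forest $\YY(M)$ from the principal right ideals of $M$, and showed that it controls colorings, also on sums that leave a branch, when $M$ is finite and almost $\mathcal R$-trivial. Agostini and Colla \cite{AC} call a monoid with this property \emph{$\YY$-controllable}. They proved that a finite $\YY$-controllable monoid is aperiodic, and that a finite aperiodic monoid is $\YY$-controllable if its nontrivial $\mathcal R$-classes form a chain. They also showed that the latter condition is not necessary, and left the characterization open.

The goal of this paper is to remove the hypotheses on the action and on the monoid, and to determine exactly which ordered sets can control colorings. The relevant object is the tree $\T(A)$ of injective words in an alphabet $A$. Our main result is Theorem \ref{T:main}, which says that this tree controls colorings for \emph{every} action of \emph{every} monoid. Lupini's theorem is a special case. Theorem \ref{T:criterion} is the converse: for finite data, an ordered set controls all colorings of words if and only if it has a suitable equivariant order-preserving map to $\T(A)$. Thus the only obstruction is the order in which the letters of a word first occur.

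As an application we prove in Theorem \ref{T:Y} that \emph{a finite monoid $M$ is $\YY$-controllable if and only if its principal right ideals can be linearly ordered so that all the left translations $bM\to abM$ are rigid surjections}. This condition fails for some aperiodic monoids, and deciding it is NP-complete (Corollary \ref{C:NP}). So, unless $\mathrm{P}=\mathrm{NP}$, it cannot be replaced by polynomial-time conditions like those in \cite{AC,So}. Theorem \ref{T:infinite} gives a characterization for all monoids without infinite chains of principal right ideals. Monoids with such chains are covered by Theorem \ref{T:main}, but not by the characterization. One may also ask for a version of Theorem \ref{T:criterion} for arbitrary identities between sums. Theorem \ref{T:undecidable} shows that no algorithmic criterion exists in that generality.

Our algebraic tool, Theorem \ref{T:idempotents}, descends from the Graham--Rothschild theorem \cite{GR} and its infinitary form due to Carlson \cite{Ca}. For ultrafilters on words, it is in substance the theorem of Carlson--Hindman--Strauss \cite{CHS} on chains of minimal idempotents. We give a short proof, in the spirit of theirs, that works in every compact right topological semigroup. The semigroups of types below are Solecki's, and the passage from idempotents to sequences is the Galvin--Glazer argument, as in \cite{Lu,So}. Further work on $\YY$-controllable monoids is contained in the theses \cite{Ag,Co}. We claim no priority for the necessity of finite $\mathcal R$-classes in Theorem \ref{T:infinite}.

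There are four sections after this introduction. Section \ref{S:compact} constructs the idempotents, and Section \ref{S:filtered} derives the main theorem. Section \ref{S:criterion} contains the exact criterion and the undecidability result. Section \ref{S:Y} treats $\YY$-controllable monoids.

We write $\omega=\{0,1,\ldots\}$, $\mathbb N=\omega\setminus\{0\}$ and $n=\{0,\ldots,n-1\}$. For nonempty finite $F,F'\subset\omega$, $F<F'$ means $\max F<\min F'$. The space of ultrafilters on $D$ is $\beta D$, and points are identified with principal ultrafilters. A finite coloring $c$ of $D$ extends to $\beta D$ by letting $c(\mathcal U)$ be the color of $\mathcal U$-almost every point. A set $C$ belongs to $\mathcal U\otimes\mathcal V$ if, for $\mathcal U$-almost every $x$, one has $(x,y)\in C$ for $\mathcal V$-almost every $y$. An \emph{$M$-set} is a nonempty set with a left action of the monoid $M$, in which $1$ acts as the identity. An \emph{ordered $M$-set} also carries a partial order preserved by the action. We put $\up t=\{s:s\geq t\}$. A \emph{forest} is an ordered set in which every $\up t$ is a finite chain. Thus roots are at the top, as in \cite{Lu}; this is opposite to the convention of \cite{AC,So}.

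\section{Actions of monoids on compact right topological semigroups}\label{S:compact}

\subsection{Compact right topological semigroups}

Let $(X,+)$ be a semigroup with a compact Hausdorff topology in which all the maps $x\mapsto x+z$ are continuous. Idempotents are ordered by setting $e\leq f$ if $e+f=f+e=e$. We use the following facts from \cite[Chapters 1 and 2]{HS}. There is a smallest bilateral ideal $K(X)$, and it is a union of groups. An idempotent is minimal if and only if it belongs to $K(X)$. A surjective homomorphism between two such semigroups maps the smallest ideal onto the smallest ideal. Notice also that
\begin{equation}\label{E:ideal}
\text{if a closed subsemigroup $Y$ meets a bilateral ideal $J$, then $K(Y)\subset J$.}
\end{equation}

If $x$ lies in a subgroup of $X$, the identity of that subgroup depends only on $x$, and we denote it by $x^\circ$. Homomorphisms preserve this operation. If $e+x=x+e=x$, then $e+x^\circ=x^\circ+e=x^\circ$, because $x^\circ=x+x'=x'+x$ for the inverse $x'$ of $x$.

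\subsection{The tree of injective words}

Let $\W(A)$ be the semigroup of nonempty words in an alphabet $A$. The set of letters of a word $w$ is $\supp w$. The word $\red(w)$ is obtained from $w$ by keeping only the first occurrence of each letter. Let $\T(A)$ be the set of nonempty words without repeated letters, where $\sigma\leq\rho$ if $\rho$ is an initial segment of $\sigma$. This is a rooted tree with its root, the empty word, removed.

If $A$ is an $M$-set, then $M$ acts on $\W(A)$ letter by letter. Setting $a\cdot\sigma=\red(a\sigma)$, we have
\begin{equation}\label{E:red}
\red(aw)=a\cdot\red(w)\qquad(a\in M,\ w\in\W(A)).
\end{equation}
This makes $\T(A)$ an ordered $M$-set.

\begin{theorem}\label{T:idempotents}
Suppose that a monoid $M$ acts by continuous endomorphisms on a compact right topological semigroup $X$. Let $A$ be an $M$-set and $\eta:A\to X$ an equivariant map. For nonempty $B\subset A$, let $X[B]$ be the smallest closed subsemigroup containing $\eta(B)$. Then there is an equivariant map $\xi:\T(A)\to X$ such that
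\begin{itemize}
\item $\xi(\sigma)$ is a minimal idempotent of $X[\supp\sigma]$ for every $\sigma$; and
\item $\xi(\sigma)\leq\xi(\rho)$ whenever $\sigma\leq\rho$.
\end{itemize}
\end{theorem}

\begin{proof}
We first find an equivariant map $\kappa:\W(A)\to X$ such that $\kappa(w)$ is a minimal idempotent of $X[\supp w]$. For $n\in\mathbb N$, let $Y_n$ be the smallest closed subsemigroup of the product $X^{A^n}$ that contains the $n$ functions $w\mapsto\eta(w_i)$. The equivariant functions $A^n\to X$ form a closed subsemigroup, so all the elements of $Y_n$ are equivariant. Evaluation at $w\in A^n$ is a continuous homomorphism, and it maps $Y_n$ onto $X[\supp w]$. Indeed, the image is a closed subsemigroup containing $\eta(\supp w)$, while the preimage of $X[\supp w]$ is a closed subsemigroup containing the generators of $Y_n$. We may therefore let $\kappa$ on $A^n$ be any minimal idempotent of $Y_n$.

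Adjoin to $X$ an identity $0$ fixed by $M$, and put $\kappa(\varnothing)=0$ and $X[\varnothing]=\{0\}$. For possibly empty words $v,w$ and $t\in A$, define by recursion on the length of the first argument
\begin{equation}\label{E:recursion}
q(\varnothing,w)=\kappa(w),\qquad
q(vt,w)=\bigl(q(v,w)+q(v,tw)+q(v,w)\bigr)^\circ .
\end{equation}
We check that this makes sense and that $q(v,w)$ is a minimal idempotent of $X[\supp(vw)]$. Suppose that this holds for $v$ and all $w$, and set $Y=X[\supp(vtw)]$. Then $q(v,tw)\in K(Y)$ and $q(v,w)\in Y\cup\{0\}$. So the sum in \eqref{E:recursion} belongs to a subgroup of $K(Y)$, and $q(vt,w)$ is a minimal idempotent of $Y$. The properties of $x\mapsto x^\circ$ give, by the same induction,
\begin{equation}\label{E:q}
q(vt,w)\leq q(v,w),\qquad a\,q(v,w)=q(av,aw)\quad(a\in M).
\end{equation}

If $t$ occurs in $v$, then $q(vt,w)$ and $q(v,w)$ are comparable minimal idempotents of the same semigroup. Hence they are equal, for every $w$. Moreover, by \eqref{E:recursion}, the function $q(vt,\cdot)$ is determined by $t$ and the function $q(v,\cdot)$. Induction on the length of $v$ now yields $q(v,\cdot)=q(\red(v),\cdot)$.

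Set $\xi(\sigma)=q(\sigma,\varnothing)$. By \eqref{E:q} this map is order-preserving, and $a\xi(\sigma)=q(a\sigma,\varnothing)=\xi(a\cdot\sigma)$.
\end{proof}

A suitable pair $(A,\eta)$ exists for every action.

\begin{corollary}\label{C:minimal}
For every action of a monoid $M$ on $X$ by continuous endomorphisms, there is an equivariant order-preserving map $\xi$ from $\T(M)$ to the idempotents of $X$ such that $\xi(\sigma)\in K(X)$ whenever $1\in\supp\sigma$.
\end{corollary}

\begin{proof}
Pick $x\in K(X)$, apply Theorem \ref{T:idempotents} to $A=M$ and $\eta(a)=ax$, and use \eqref{E:ideal}.
\end{proof}

\subsection{Types}

Let $\PP$ be a forest. Following \cite[Section 2.5]{So}, let $(\langle\PP\rangle,\wedge)$ be the semigroup generated by $\PP$ subject to the relations $s\wedge t=t\wedge s=s$ for $s\leq t$. We call its elements \emph{types}. Each type has a unique \emph{normal form} $t_0\wedge\cdots\wedge t_n$ in which consecutive terms are incomparable. It is reached by repeatedly deleting a term that is greater than or equal to one of its neighbors. A product of elements of a chain equals the least of them. The map $\xi$ of Theorem \ref{T:idempotents} extends to a homomorphism $\langle\T(A)\rangle\to X$, also denoted by $\xi$.

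\begin{lemma}\label{L:factors}
Every type $g$ has finitely many right factors, that is, types $h$ with $g\in\langle\PP\rangle\wedge h$.
\end{lemma}

\begin{proof}
Let $h=t_0\wedge\cdots\wedge t_n$ be in normal form and $s\in\PP$. If $s\geq t_0$, then $s\wedge h=h$. If $s$ and $t_0$ are incomparable, the normal form of $s\wedge h$ is obtained by putting $s$ in front. If $s<t_0$, it is obtained by replacing $t_0$ with $s$, since $s$ and $t_1$ are incomparable in a forest. So any right factor of $g$ arises from the normal form of $g$ by deleting an initial segment and replacing the first remaining term $t$ with an element of the finite set $\up t$.
\end{proof}

\section{Actions of monoids on filtered semigroups}\label{S:filtered}

\subsection{Filtered semigroups}

Let $S$ be a partial semigroup, and let $\mathfrak F$ be a filter on $S$ that contains $\{y:x+y\text{ is defined}\}$ for each $x\in S$. Let $\bF S$ be the space of ultrafilters extending $\mathfrak F$. For $\mathcal U\in\beta S$ and $\mathcal V\in\bF S$, let $\mathcal U+\mathcal V$ be the image of $\mathcal U\otimes\mathcal V$ under addition. We say that $S$ is a \emph{filtered semigroup} if $\bF S$ is closed under this operation; see \cite[Section 5.1]{Lu}. Then $\bF S$ is a compact right topological semigroup.

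By an \emph{action} of $M$ on $S$ we mean an action such that $a(x+y)=ax+ay$ whenever $x+y$ is defined, and $a^{-1}(C)\in\mathfrak F$ whenever $C\in\mathfrak F$. It induces an action on $\bF S$ by continuous endomorphisms.

There are two basic examples. The first is $\W(A)$, for an $M$-set $A$, with the trivial filter. The second is the set $\FIN_M$ of \emph{located words}, that is, functions from a nonempty finite subset of $\omega$ to $M$. Here $w+w'=w\cup w'$ is defined when $\dom w<\dom w'$, and the filter is generated by the sets $\{w:\min\dom w>n\}$. A word in the alphabet $M$, located or not, is a \emph{variable word} if it contains the letter $1$.

\subsection{The main theorem}

Fix $k,m\in\mathbb N$ and $\lambda:m\to k$. For $i\in k$, let a monoid $M_i$ act on a filtered semigroup $(S_i,\mathfrak F_i)$. Choose any $M_i$-set $A_i$ with an equivariant map $\eta_i:A_i\to\beta_{\mathfrak F_i}S_i$, for example $A_i=M_i$. Let $\xi_i$ be given by Theorem \ref{T:idempotents}. Sums and products over subsets of $\omega$ are taken in increasing order.

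\begin{theorem}\label{T:main}
Let $c$ be a finite coloring of $S_{\lambda(0)}\times\cdots\times S_{\lambda(m-1)}$, and let $\Phi_i\subset\langle\T(A_i)\rangle$ be finite. Suppose that finite sets $E_{i,n}\subset M_i\times\T(A_i)$ and sets $D_{i,n}(\sigma)\in\xi_i(\sigma)$ are prescribed, possibly as functions of the earlier choices $(x_{j,d})_{j\in k,\,d<n}$. Then there exist functions $x_{i,n}:\T(A_i)\to S_i$, for $i\in k$ and $n\in\omega$, such that
\begin{itemize}
\item $x_{i,n}(\sigma)\in D_{i,n}(\sigma)$ for all $i,n,\sigma$; and
\item for any $F_0<\cdots<F_{m-1}$ and any $(a_d,\sigma_d)\in E_{\lambda(s),d}$ for $s\in m$ and $d\in F_s$, if $g_s=\bigwedge_{d\in F_s}a_d\cdot\sigma_d$ belongs to $\Phi_{\lambda(s)}$ for every $s\in m$, then
\[
\Bigl(\sum_{d\in F_s}a_d\,x_{\lambda(s),d}(\sigma_d)\Bigr)_{s\in m}
\]
is defined and has the color of $\xi_{\lambda(0)}(g_0)\otimes\cdots\otimes\xi_{\lambda(m-1)}(g_{m-1})$. In particular, its color depends only on $(g_s)_{s\in m}$.
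\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{L:factors} we may assume that each $\Phi_i$ is closed under right factors. Suppose that the functions $x_{i,d}$ have been chosen for $d<n$. Let $Z_i$ be the finite set of all defined sums $\sum_{d\in F}a_dx_{i,d}(\sigma_d)$ with $\varnothing\neq F\subset n$ and $(a_d,\sigma_d)\in E_{i,d}$.

Fix $i$ and $\sigma$. Consider any choice of the following data:
\begin{itemize}
\item $a\in M_i$ with $(a,\sigma)\in E_{i,n}$, and $s\in m$ with $\lambda(s)=i$;
\item $y_r\in Z_{\lambda(r)}$ for $r<s$, and $\mathcal U_r\in\xi_{\lambda(r)}(\Phi_{\lambda(r)})$ for $r>s$;
\item $z\in Z_i$ and $\mathcal V\in\xi_i(\Phi_i)$, either or both of which may be omitted.
\end{itemize}
By the definitions of $+$ and $\otimes$, for $\xi_i(\sigma)$-almost every $x$ the sum $z+ax$ is defined, and
\[
y_0\otimes\cdots\otimes y_{s-1}\otimes(z+ax+\mathcal V)\otimes\mathcal U_{s+1}\otimes\cdots\otimes\mathcal U_{m-1}
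\]
has the same color as the ultrafilter obtained by writing $\xi_i(\sigma)$ in place of $x$. There are finitely many choices of the data. So we can pick $x=x_{i,n}(\sigma)\in D_{i,n}(\sigma)$ that works for all of them. This completes the recursion.

Now let $F_s,a_d,\sigma_d,g_s$ be as in the statement. Since each $\xi_i$ is an equivariant homomorphism,
\[
\bigotimes_{s\in m}\xi_{\lambda(s)}(g_s)=\bigotimes_{s\in m}\ \sum_{d\in F_s}a_d\,\xi_{\lambda(s)}(\sigma_d).
\]
Replace the terms $\xi_{\lambda(s)}(\sigma_d)$ with $x_{\lambda(s),d}(\sigma_d)$ one at a time, in increasing order of $d$. At each step, the part of the $s$-th sum to the right of $d$ is either empty or the image of a right factor of $g_s$. Hence the step is among those considered at stage $d$, and it does not change the color.
\end{proof}

We record a version for one factor that does not mention ultrafilters. A set $J\subset S$ is a \emph{bilateral ideal} if every defined sum with a term in $J$ belongs to $J$. The variable words are an example.

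\begin{corollary}\label{C:main}
Let a monoid $M$ act on a filtered semigroup $S$, and let $J$ be a bilateral ideal meeting every set in $\mathfrak F$. Fix a variable word $\sigma\in\T(M)$, a finite set $\Phi\subset\langle\T(M)\rangle$, and finite sets $E_n\subset M$. For every finite coloring of $S$ there is a sequence $(x_n)$ in $J$ such that the color of
\[
a_0x_{n_0}+\cdots+a_\ell x_{n_\ell}\qquad(n_0<\cdots<n_\ell,\ a_j\in E_{n_j})
\]
depends only on the type $(a_0\cdot\sigma)\wedge\cdots\wedge(a_\ell\cdot\sigma)$, provided that this type belongs to $\Phi$.
\end{corollary}

\begin{proof}
The ultrafilters in $\bF S$ containing $J$ form a bilateral ideal. So $J\in\xi(\sigma)$ for the map $\xi$ of Corollary \ref{C:minimal}, and Theorem \ref{T:main} applies.
\end{proof}

\subsection{Ramsey actions of trees}\label{Ss:trees}

We now recover \cite[Theorem 5.10]{Lu}. Let $M$ act on $S$, and let $\PP$ be an ordered $M$-set. Call a family $(S_t)_{t\in\PP}$ of subsets of $S$ a \emph{Ramsey family} if
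\begin{itemize}
\item $aS_t\subset S_{at}$, and $(S_s+S_t)\cup(S_t+S_s)\subset S_s$ whenever $s\leq t$; and
\item there is an equivariant map $\eta:\PP\to\bF S$ with $S_t\in\eta(t)$ for all $t$.
\end{itemize}
Suppose that such a family is given, and that
\begin{equation}\label{E:strong}
\PP\text{ is a forest, and }a(\up t)=\up(at)\text{ for all }a\in M,\ t\in\PP.
\end{equation}
By \cite[Theorem 5.9]{Lu}, a Ramsey action of a finite rooted tree provides this situation. One takes for $M$ the free monoid on the given endomorphisms, acting on the tree through their spines. (We understand regressive homomorphisms to be order-preserving, as the arguments of \cite{Lu} require.)

Apply Theorem \ref{T:idempotents} with $A=\PP$. Let $\theta(t)\in\T(\PP)$ list $\up t$ in decreasing order. Then $\theta$ is injective and order-preserving, and it is equivariant by \eqref{E:strong}. Put $X_t=\{\mathcal U\in\bF S:S_t\in\mathcal U\}$. The union $\bigcup_{s\geq t}X_s$ is a closed subsemigroup containing $X[\up t]$, and $X_t$ is a bilateral ideal of it containing $\eta(t)$. Therefore $S_t\in\xi(\theta(t))$ by \eqref{E:ideal}.

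Do this for each factor in Theorem \ref{T:main}. We may then take $D_{i,n}(\theta_i(t))$ to be the intersection of $S_{i,t}$ with any prescribed member of $\mathfrak F_i$. With $\Phi_i=\theta_i(\PP_i)$ we obtain \cite[Theorem 5.10]{Lu}. Larger sets $\Phi_i$ also control sums whose terms do not lie on a branch.

\section{Partition regularity of actions of ordered sets}\label{S:criterion}

\subsection{An exact criterion}

In this section $M$ is finite. Let $\PP$ be a finite ordered $M$-set. A sequence of functions $x_n:\PP\to S$ is \emph{homogeneous} for a coloring of $S$ if, whenever $n_0<\cdots<n_\ell$ and $\{a_jt_j:j\leq\ell\}$ is a chain with least element $t$, the sum
\[
a_0x_{n_0}(t_0)+\cdots+a_\ell x_{n_\ell}(t_\ell)
\]
is defined and its color depends only on $t$. This is the conclusion of Lupini's theorem for one factor.

\begin{theorem}\label{T:criterion}
Let $A$ be a finite $M$-set, and for $t\in\PP$ let $\mathcal C_t$ be a family of subsets of $A$. The following statements are equivalent:
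\begin{enumerate}
\item every finite coloring of $\W(A)$ has a homogeneous sequence with $\supp x_n(t)\in\mathcal C_t$ for all $n,t$;
\item the coloring $\red:\W(A)\to\T(A)$ has such a sequence;
\item there is an equivariant order-preserving map $\theta:\PP\to\T(A)$ with $\supp\theta(t)\in\mathcal C_t$ for all $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) The set $\T(A)$ is finite.

(2)$\Rightarrow$(3) Let $\theta(t)=\red(x_0(t))$. The word $ax_0(t)$ has color $\theta(at)$, so $\theta$ is equivariant by \eqref{E:red}. If $s\leq t$, then $\theta(s)=\red(x_0(t)+x_1(s))$, and this word begins with $\theta(t)$.

(3)$\Rightarrow$(1) Let $\eta:A\to\beta\W(A)$ be the inclusion, so that $X[B]=\beta\W(B)$. For $\varnothing\neq B\subset A$, the words with support exactly $B$ form a bilateral ideal of $\W(B)$. Hence
\begin{equation}\label{E:support}
\{w:\supp w=\supp\sigma\}\in\xi(\sigma).
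\end{equation}
Apply Theorem \ref{T:main} with these sets as $D_n(\sigma)$, with $E_n=M\times\T(A)$, and with $\Phi=\T(A)$. The functions $x_n\circ\theta$ are as required.
\end{proof}

Similarly, Corollary \ref{C:main} and the coloring $\red$ determine a Ramsey degree. The least $d$ such that every finite coloring of $\W(M)$ takes at most $d$ values on $Mw$, for some variable word $w$, is the minimum of $|M\cdot\sigma|$ over the variable words $\sigma\in\T(M)$.

The criterion also identifies the ordered sets for which the Ramsey hypothesis suffices. Condition \eqref{E:strong} appears as a sufficient condition in \cite[Lemma 2.5]{So}. It is in fact necessary.

\begin{corollary}\label{C:forest}
Condition \eqref{E:strong} holds if and only if, for every action of $M$ on a filtered semigroup $S$ and every Ramsey family $(S_t)_{t\in\PP}$, each finite coloring of $S$ has a homogeneous sequence with $x_n(t)\in S_t$.
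\end{corollary}

\begin{proof}
One implication was proved in Subsection \ref{Ss:trees}. For the other, take $A=\PP$ and $\mathcal C_t=\{B:t\in B\subset\up t\}$. The sets $S_t=\{w\in\W(A):\supp w\in\mathcal C_t\}$ form a Ramsey family, as $\eta(t)=t$ shows. Let $\theta$ be given by Theorem \ref{T:criterion}. If $s\geq t$, then $\theta(s)$ is an initial segment of $\theta(t)$ containing $s$. Hence $\supp\theta(t)=\up t$, and equivariance gives $a(\up t)=\up(at)$. Since the initial segments of $\theta(t)$ are nested, so are the sets $\up s$ for $s\geq t$. Thus $\up t$ is a chain.
\end{proof}

\subsection{Arbitrary identities}

Let $A$ be a finite $M$-set. A \emph{system} consists of finitely many unknowns $v$, each with a prescribed support $B_v\subset A$, and finitely many equations between formal sums $a_0v_0+\cdots+a_\ell v_\ell$ with $a_j\in M$. Given words $x_n(v)$ with support $B_v$, the \emph{values} of such a sum are the words $a_0x_{n_0}(v_0)+\cdots+a_\ell x_{n_\ell}(v_\ell)$ with $n_0<\cdots<n_\ell$. The system is \emph{partition regular} if, for every finite coloring of $\W(A)$, the words $x_n(v)$ can be chosen so that, for each equation, all the values of its two sides have the same color. The equations $v+v=v$ are not required to be part of the system.

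\begin{theorem}\label{T:undecidable}
Let $A=\{0,p,q,r,\#\}$, and let $M$ be the monoid of maps $A\to A$ that fix $0$. No algorithm decides whether a given system is partition regular.
\end{theorem}

\begin{proof}
No algorithm decides whether a finite set of equations of the forms $x=1$, $x+y=z$ and $xy=z$ has a solution in $\mathbb N$ \cite{Ma}. We reduce this problem to ours. The idea of coding multiplication by commutation and counting goes back to B\"uchi and Senger \cite{BS}.

Let $I$ be the monoid freely generated by four idempotents $p,q,r,\#$. Its elements are the words in these letters with no two equal consecutive letters. The monoid $M$ acts on $I$, with $0$ read as the empty word. Deleting $0$ and collapsing repetitions gives an equivariant homomorphism $\pi:\W(A)\to I$. Write $[n]=(pq)^n$ and $w=pqpqr$. Let $f\in M$ send $q$ to $p$ and $r$ to $q$, and let $g\in M$ send $r$ to $0$; both fix the other letters.

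For each letter $s\neq0$ we use an unknown with support $\{0,s\}$, also denoted by $s$. Thus $w$ can be read as a formal sum. All other unknowns have support $\{0,p,q,r\}$. For each integer variable $x$, introduce an unknown $D_x$, write $\hat x=fD_x$, and impose
\begin{equation}\label{E:number}
D_x+w=w+D_x,\qquad \hat x+\hat x=gD_x.
\end{equation}
Let $u\doteq v$ abbreviate the equation $u+\#+v=u+\#+u$. Translate $x=1$ as $\hat x\doteq p+q$, and $x+y=z$ as $\hat z\doteq\hat x+\hat y$. Translate each equation $xy=z$, using a new unknown $Z$, as
\begin{equation}\label{E:product}
\hat y\doteq fZ,\qquad\hat z\doteq gZ,\qquad Z+\hat x+r\doteq\hat x+r+Z.
\end{equation}

Suppose that the integer equations have a solution. Then $D_x=w^x$ and $Z=([x]r)^y$ solve the system in $I$. There is an equivariant semigroup homomorphism $\iota:I\to\langle\T(A)\rangle$ sending the empty word to $0$ and each generator $s$ to the injective word $0s$. Given a coloring, apply Theorem \ref{T:main} with the sets \eqref{E:support}, with $E_n=M\times\T(A)$, and with $\Phi$ containing the $\iota$-images of the sides of all the equations. Call the resulting functions $y_n$. Let $L$ exceed the lengths of the words in the solution. If the solution assigns $s_0\cdots s_j$ to $v$, put
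\[
x_n(v)=y_{nL}(0s_0)+\cdots+y_{nL+j}(0s_j).
\]
All the values of the two sides of an equation then have the same type in $\Phi$, and hence the same color.

Conversely, suppose that the system is partition regular. Give one color to the words $u$ with $\pi(u)$ empty. Color every other word $u$ by the following data about $\pi(u)$:
\begin{itemize}
\item its first and last letters, and the parity of the largest $j$ such that it begins with $w^j$;
\item the residue of $\lfloor2\log_2|\pi(u)|\rfloor$ modulo $3$;
\item whether it has the form $v\#v$.
\end{itemize}
Take words $x_n(v)$ for this coloring. We may discard initial terms and pass to subsequences freely.

Let $d=\pi(x_n(D_x))$ with $n\geq5$. The first equation in \eqref{E:number} shows that $d$ begins with $p$ and ends with $r$. Write $d=w^ju$ with $j$ maximal. If $u$ is nonempty, it ends with $r$, so $uw$ does not begin with $w$. Then $dw$ and $wd$ begin with exactly $j$ and $j+1$ copies of $w$, a contradiction. So, after discarding initial terms, $\pi(x_n(D_x))=w^{j_n}$ for all $n$.

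By the second equation in \eqref{E:number}, the lengths $2(j_0+j_n)$ and $4j_n$ give the same residue for $n>0$. If $j_n$ is large, their ratio lies strictly between $\sqrt2$ and $2$, so the two integer parts differ by $1$ or $2$. Hence $(j_n)$ is bounded. We may assume that it is constant, and we assign its value to the variable $x$.

If the values of $u$ all have the same image under $\pi$, then $u\doteq v$ forces the values of $v$ with large indices to have this image too. So the equations $x=1$ and $x+y=z$ hold. Consider \eqref{E:product}, and put $\zeta_n=\pi(x_n(Z))$. For large $n$ we have $f\zeta_n=[y]$ and $g\zeta_n=[z]$. Thus $\zeta_n$ contains exactly $y$ letters $r$, and its factors without $r$ have length at most $2z$. We may therefore assume that $\zeta_n=\zeta$ is constant. The last equation in \eqref{E:product} says that $\zeta$ commutes with $[x]r$ in $I$. Then $\zeta$ begins with $p$ and ends with $r$, so these words also commute in the free monoid. Since $[x]r$ is not a proper power, $\zeta=([x]r)^y$. Applying $g$ gives $z=xy$.
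\end{proof}

\section{Applications to $\YY$-controllable monoids}\label{S:Y}

\subsection{Finite monoids}

Let $\XX(M)=\{aM:a\in M\}$, ordered by inclusion, with $M$ acting by left translation. The \emph{$\mathcal R$-class} of $a$ is $\{b:bM=aM\}$. The monoid is \emph{aperiodic} if every $a$ satisfies $a^{n+1}=a^n$ for some $n$. Throughout this section we assume that $\XX(M)$ has no infinite chains. Let $\YY(M)$ be the set of nonempty chains in $\XX(M)$, where $\mathbf y\leq\mathbf y'$ if $\mathbf y'$ is an initial segment of $\mathbf y$ with respect to inclusion. This is a forest and an ordered $M$-set.

\begin{definition}\label{D:Y}
The monoid $M$ is \emph{$\YY$-controllable} if the following holds for every $\mathbf y\in\YY(M)$ with $M\in\mathbf y$, every finite $\Phi\subset\langle\YY(M)\rangle$, and every finite coloring of $\FIN_M$. There are variable words $w_n\in\FIN_M$ with $\dom w_n<\dom w_{n+1}$ such that, for $n_0<\cdots<n_\ell$ and $a_j\in M$, the color of $a_0w_{n_0}+\cdots+a_\ell w_{n_\ell}$ depends only on $a_0\mathbf y\wedge\cdots\wedge a_\ell\mathbf y$, provided that this type belongs to $\Phi$.
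\end{definition}

The definition in \cite{AC} quantifies over sequences of pointed $M$-sets $X_n=Mx_n$, and is equivalent to this one. Located words are the case $X_n=\{n\}\times M$, and the general case follows by pulling colorings back along $w\mapsto(w(n)x_n)_{n\in\dom w}$.

\begin{lemma}\label{L:Y}
Suppose that the $\mathcal R$-classes of $M$ are finite. Suppose also that some $e\in\bF\FIN_M$ contains the set of variable words and satisfies $ae=be$ whenever $aM=bM$. Then $M$ is $\YY$-controllable.
\end{lemma}

\begin{proof}
The map $\eta(aM)=ae$ is well defined and equivariant on $A=\XX(M)$. Let $\xi$ be given by Theorem \ref{T:idempotents}. Listing a chain in increasing order of inclusion defines an equivariant order-preserving map $\theta:\YY(M)\to\T(A)$, which extends to types. Fix $\mathbf y$ and $\Phi$ as in Definition \ref{D:Y}. Since $M\in\mathbf y$, \eqref{E:ideal} shows that $\xi(\theta(\mathbf y))$ contains the set of variable words.

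Let $E$ be the set of $a\in M$ such that $aM$ belongs to a term of the normal form of some element of $\Phi$. This set is finite. If $a_0\mathbf y\wedge\cdots\wedge a_\ell\mathbf y\in\Phi$, then each $a_j\mathbf y$ is an initial segment of a term of the normal form, so $a_j\in E$. Now apply Theorem \ref{T:main} to $\theta(\Phi)$ and $E_n=E\times\{\theta(\mathbf y)\}$, requiring each $x_n(\theta(\mathbf y))$ to be a variable word located after the previous one.
\end{proof}

A surjection $h$ between finite linear orders is \emph{rigid} if $x\mapsto\min h^{-1}(x)$ is increasing.

\begin{theorem}\label{T:Y}
For a finite monoid $M$, the following statements are equivalent:
\begin{enumerate}
\item $M$ is $\YY$-controllable;
\item there is a variable word $\sigma\in\T(M)$ such that $a\cdot\sigma=b\cdot\sigma$ whenever $aM=bM$;
\item each principal right ideal can be given a linear order so that the map $x\mapsto ax$ from $bM$ onto $abM$ is rigid for all $a,b\in M$;
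\item every action of $M$ by continuous endomorphisms on a compact right topological semigroup has a minimal idempotent $e$ such that $ae=be$ whenever $aM=bM$.
\end{enumerate}
In {\rm(2)} one may require that $\sigma$ list all of $M$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) Take $\mathbf y=\{M\}$ and $\Phi=\{\{aM\}:a\in M\}$. Color a located word by applying $\red$ to its sequence of letters. By \eqref{E:red}, the color $\sigma$ of $w_0$ is as required.

(2)$\Rightarrow$(4) Take $e=\xi(\sigma)$ in Corollary \ref{C:minimal}.

(4)$\Rightarrow$(1) A minimal idempotent of $\bF\FIN_M$ contains the bilateral ideal of variable words. So Lemma \ref{L:Y} applies.

(2)$\Rightarrow$(3) For $x\in M$, let $\sigma^x$ be obtained by multiplying each letter of $\sigma$ by $x$ on the right. This word contains $x$, and $\red(a\sigma^x)=\red((a\cdot\sigma)^x)$ depends only on $x$ and $aM$. Concatenate the words $\sigma^x$ for $x\in M$ and apply $\red$. The result $\rho$ lists all of $M$, and $a\cdot\rho$ is a list of $aM$ that depends only on $aM$. Order $aM$ according to this list. The identity $a\cdot(b\cdot\rho)=ab\cdot\rho$ says exactly that $bM\to abM$ is rigid.

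(3)$\Rightarrow$(2) Let $\sigma$ list $M$ in increasing order. Then $a\cdot\sigma$ lists $aM$ in increasing order.
\end{proof}

\subsection{Examples and complexity}

\begin{proposition}\label{P:examples}
Let $V$ be a nonempty finite set.
\begin{enumerate}
\item If $V$ is linearly ordered, the monoid of all nondecreasing maps $V\to V$ is $\YY$-controllable.
\item Let $M$ be a monoid of partial injections of $V$ that is closed under inverses and contains all those with at most one point in their domain. Then $M$ is $\YY$-controllable if and only if some linear order on $V$ makes every element of $M$ increasing.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\sigma$ list the monoid $M$ lexicographically. For $a\in M$, let $a^-$ send each point in the range of $a$ to its least preimage. This map is strictly increasing. For $g\in aM$, the first $h\in M$ with $ah=g$ is $a^-g$, and $g\mapsto a^-g$ preserves the lexicographic order. Hence $a\cdot\sigma$ lists $aM$ lexicographically, and Theorem \ref{T:Y} applies.

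(2) Add a point $*$, fixed by $M$, that stands for an undefined value. Given an order as in the statement, put $*$ below $V$ and repeat the proof of (1) with $a^-=a^{-1}$.

Conversely, let $\sigma$ list $M$ as in Theorem \ref{T:Y}. Evaluation at a point of $V$ is an equivariant surjection $M\to V\cup\{*\}$. Applying it to $\sigma$ and then applying $\red$ gives a list $\rho$ of $V\cup\{*\}$ such that $a\cdot\rho$ depends only on $aM$. Order $V$ according to $\rho$. Apart from $*$, the word $a\cdot\rho$ lists the points $a(v)$ in increasing order of $v$, while $aa^{-1}\cdot\rho$ lists the range of $a$ in increasing order. Since $aM=aa^{-1}M$, the map $a$ is increasing.
\end{proof}

For $|V|\geq3$ the nontrivial $\mathcal R$-classes of the monoid in (1) do not form a chain, so it does not satisfy the sufficient condition of Agostini and Colla quoted in the introduction.

\begin{corollary}\label{C:NP}
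There is an aperiodic monoid with $20$ elements that is not $\YY$-controllable. Deciding from its multiplication table whether a finite monoid is $\YY$-controllable is NP-complete, even for aperiodic inverse monoids.
\end{corollary}

\begin{proof}
The problem is in NP by Theorem \ref{T:Y}(2). For hardness we use the betweenness problem, which is NP-complete \cite{Op}. An instance is a finite set $V$, with $|V|\geq3$, and a set of triples $(x,y,z)$ of distinct points. The question is whether some linear order puts $y$ between $x$ and $z$ for every given triple.

Let $\sim$ be the equivalence relation on ordered pairs of distinct points generated by $(x,y)\sim(y,z)$ and $(y,x)\sim(z,y)$ for the given triples. Let $M$ consist of the identity, the partial injections with at most one point in their domain, and the maps $\{x\mapsto x',\,y\mapsto y'\}$ with $(x,y)\sim(x',y')$. This set is closed under composition and inverses, and its table can be computed in polynomial time. A linear order solves the instance exactly when it makes every element of $M$ increasing. By Proposition \ref{P:examples}, the instance is solvable if and only if $M$ is $\YY$-controllable.

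If no pair is equivalent to its reverse, then no element of $M$ has a nontrivial cycle, so $M$ is aperiodic. This is the case for the unsolvable instance with $V=\{0,1,2\}$ and triples $(0,1,2)$ and $(1,2,0)$, whose monoid has $1+9+9+1$ elements. If some pair is equivalent to its reverse, the instance is unsolvable, and the reduction outputs this $20$-element monoid instead.
\end{proof}

\subsection{Infinite monoids}

For infinite monoids, the word $\sigma$ of Theorem \ref{T:Y} must be replaced by an ultrafilter. We use the fact that if a map $h:D\to D$ fixes an ultrafilter $\mathcal V$, then it fixes $\mathcal V$-almost every point \cite[Theorem 3.35]{HS}.

\begin{theorem}\label{T:infinite}
Suppose that $\XX(M)$ has no infinite chains. Then $M$ is $\YY$-controllable if and only if its $\mathcal R$-classes are finite and there is $\mathcal U\in\beta\T(M)$, containing the set of variable words, such that $a\cdot\mathcal U=b\cdot\mathcal U$ whenever $aM=bM$.
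\end{theorem}

\begin{proof}
Suppose that the two conditions hold. Take $\xi:\T(M)\to\bF\FIN_M$ from Corollary \ref{C:minimal}, and let $e$ be the limit of $\xi$ along $\mathcal U$. Then $e$ contains the set of variable words, and $ae$ is the limit of $\xi$ along $a\cdot\mathcal U$. So Lemma \ref{L:Y} applies.

Suppose now that $M$ is $\YY$-controllable. Given a finite coloring $c$ of $\T(M)$ and a finite set $E\subset M$, consider the variable words $\sigma\in\T(M)$ such that $c(a\cdot\sigma)=c(b\cdot\sigma)$ for all $a,b\in E$ with $aM=bM$. Such words exist, by Definition \ref{D:Y} applied to $\mathbf y=\{M\}$ and $c\circ\red$. As $c$ and $E$ vary, these sets of words form a filter base. Any ultrafilter $\mathcal U$ extending it is as required.

It remains to show that the $\mathcal R$-classes are finite. First,
\begin{equation}\label{E:rigid}
abM=bM\quad\text{implies}\quad ab=b.
\end{equation}
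Indeed, $a$ then fixes $b\cdot\mathcal U$, so $a\cdot\rho=\rho$ for some $\rho$ containing $b$. Comparing lengths, we see that $a$ fixes each letter of $\rho$. Since the chain $(a^nM)$ stabilizes, \eqref{E:rigid} also shows that $M$ is aperiodic.

Suppose that $R$ is an infinite $\mathcal R$-class. Call $x\in M$ \emph{large} if $Rx\cap R$ is infinite; for example, $1$ is large. If $r$ and $rxy$ lie in $R$, so does $rx$. Hence $y$ is large whenever $xy$ is. Choose a large idempotent $f$ with $fM$ minimal, and put $N=fMf$. If $x\in N\setminus\{f\}$, then $xM\subsetneq fM$ by \eqref{E:rigid}, so the idempotent power of $x$ is not large.

Choose a large $h\in N$ with $hM$ minimal. We claim that $hx$ is not large for $x\in N\setminus\{f\}$. Otherwise $hxM=hM$, so $h=hxy$ for some $y$, which we may replace by $fyf\in N$. Then $xy\in N\setminus\{f\}$, because $xyM\subset xM\subsetneq fM$. But $h=h(xy)^n$ shows that every power of $xy$ is large, a contradiction.

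Take distinct $r_0,r_1,\ldots\in Rh\cap R$, and notice that $r_if=r_i$. If $g\in M$ and $r_ig=r_j$, then $r_j=r_ix$ for $x=fgf$. So either $j=i$, or $x\neq f$ and $r_j$ lies in the finite set $Rhx\cap R$. Color a located word by the parity of the largest $j$ such that $r_j$ occurs in it, and arbitrarily if there is none. For any variable word $w$ and all sufficiently large $i$, this largest index for $r_iw$ is $i$. So $Rw$ is never monochromatic. This contradicts Definition \ref{D:Y} for $\mathbf y=\{M\}$ and $\Phi=\{\{r_0M\}\}$.
\end{proof}

\begin{example}
The ultrafilter cannot always be chosen principal. Let $Z$ be the disjoint union of $\omega$, a two-point set $\{u,v\}$, and the set of triples $(i_0,i_1,k)$ with $i_0\neq i_1$ in $\omega$ and $k\in\{u,v\}$. For $\varepsilon\in\{0,1\}$, let $a_\varepsilon:Z\to Z$ fix $\omega$ pointwise, send $u$ and $v$ to $\varepsilon$, and send $(i_0,i_1,k)$ to $i_\varepsilon$. For $l\in\{u,v\}$, let $b_l$ fix $u$ and $v$, send $\omega$ to $l$, and send $(i_0,i_1,k)$ to $k$. These four maps, the identity, and the constant maps $\bar z$ form a monoid. Chains in $\XX(M)$ have at most three elements, and the nontrivial $\mathcal R$-classes are $\{a_0,a_1\}$ and $\{b_u,b_v\}$.

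No point $z$ satisfies both $a_0z=a_1z$ and $b_uz=b_vz$. So no element of $M$ can be the first letter of a word as in Theorem \ref{T:Y}(2). On the other hand, for $1<i_0<i_1$ the word
\[
\sigma(i_0,i_1)=\bigl(\overline{(i_0,i_1,u)},\ \overline{(i_0,i_1,v)},\ \bar0,\ \bar1,\ a_0,\ a_1,\ b_u,\ b_v,\ \mathrm{id}\bigr)
\]
is sent by $a_\varepsilon$ to $(\overline{i_\varepsilon},\bar0,\bar1,a_0,a_1)$, and by $b_l$ to $(\bar u,\bar v,b_u,b_v)$. If $\mathcal V\in\beta\omega$ is nonprincipal, the image of $\mathcal V\otimes\mathcal V$ under $\sigma$ satisfies the condition of Theorem \ref{T:infinite}. Hence $M$ is $\YY$-controllable.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ag} C. Agostini, \emph{Generalized descriptive set theory at uncountable cardinals \& actions of monoids in combinatorics}, Ph.D. thesis, Universit\`a di Torino.

\bibitem{AC} C. Agostini and E. Colla, \emph{Ramsey monoids}, arXiv:2012.02506.

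\bibitem{Ba} J. M. Barrett, \emph{Ramsey theory for layered semigroups}, Electron. J. Combin. \textbf{28} (2021), no. 2, P2.10.

\bibitem{BBH} V. Bergelson, A. Blass, and N. Hindman, \emph{Partition theorems for spaces of variable words}, Proc. London Math. Soc. \textbf{68} (1994), 449--476.

\bibitem{BS} J. R. B\"uchi and S. Senger, \emph{Definability in the existential theory of concatenation and undecidable extensions of this theory}, Z. Math. Logik Grundlag. Math. \textbf{34} (1988), 337--342.

\bibitem{Ca} T. J. Carlson, \emph{Some unifying principles in Ramsey theory}, Discrete Math. \textbf{68} (1988), 117--169.

\bibitem{CHS} T. J. Carlson, N. Hindman, and D. Strauss, \emph{An infinitary extension of the Graham--Rothschild parameter sets theorem}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3239--3262.

\bibitem{Co} E. Colla, \emph{Model theory and partition theorems for monoid actions on semigroups}, Ph.D. thesis, Universit\`a di Torino.

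\bibitem{FHM} I. Farah, N. Hindman, and J. McLeod, \emph{Partition theorems for layered partial semigroups}, J. Combin. Theory Ser. A \textbf{98} (2002), 268--311.

\bibitem{Go} W. T. Gowers, \emph{Lipschitz functions on classical spaces}, European J. Combin. \textbf{13} (1992), 141--151.

\bibitem{GR} R. L. Graham and B. L. Rothschild, \emph{Ramsey's theorem for $n$-parameter sets}, Trans. Amer. Math. Soc. \textbf{159} (1971), 257--292.

\bibitem{Hi} N. Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, second ed., de Gruyter, Berlin, 2012.

\bibitem{Lu} M. Lupini, \emph{Actions of trees on semigroups, and an infinitary Gowers--Hales--Jewett Ramsey theorem}, arXiv:1611.06312. Numbering refers to the version of November 2016.

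\bibitem{Ma} Yu. V. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, Cambridge, MA, 1993.

\bibitem{Op} J. Opatrny, \emph{Total ordering problem}, SIAM J. Comput. \textbf{8} (1979), 111--114.

\bibitem{So} S. Solecki, \emph{Monoid actions and ultrafilter methods in Ramsey theory}, Forum Math. Sigma \textbf{7} (2019), e2; arXiv:1611.06600.

\end{thebibliography}

\end{document}
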